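\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
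\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf A short proof of the classification of regular\vspace{0.5ex}\\ subalgebras of the hyperfinite II$_1$ factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Popa, Shlyakhtenko and Vaes proved that free cocycle actions of amenable discrete measured groupoids on fields of II$_1$ factors untwist. They deduced that a regular subalgebra $B$ of the hyperfinite II$_1$ factor $R$ with $B'\cap R=\cZ(B)$ is determined by its type and its groupoid. We give direct proofs of both theorems, including their versions with a Cartan subalgebra. The vanishing of the cocycle follows from the Connes--Feldman--Weiss theorem and the comparison of projections, and it does not require freeness. The classification follows from the same construction, together with a graded form of Popa's local approximation by matrix units. Neither Ocneanu's theorem nor any other cohomology vanishing or classification theorem for group actions is used.
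\end{abstract}

\section{Introduction}

By Connes' theorem \cite{C76}, the hyperfinite II$_1$ factor $R$ has a great many crossed product decompositions, and one would like to know which of them are really different. Such a decomposition is given by a von Neumann subalgebra $B\subset R$ that satisfies $B'\cap R=\cZ(B)$ and is \emph{regular}, meaning that its normalizer $\cN_R(B)$ generates $R$. The factor $R$ is then the crossed product of $B$ by a cocycle action $(\al,u)$ of a discrete measured groupoid $\cG_{B\subset R}$.

The two extreme cases are classical. Abelian $B$, i.e.\ Cartan subalgebras, were classified in \cite{CFW81}, and subfactors in \cite{O85}. The case without $2$-cocycle was treated in \cite{ST85}. Popa, Shlyakhtenko and Vaes \cite{PSV18} settled the general case by proving the following two theorems. They assume in Theorem \ref{thm.A} that the action is free and, in its second part, that it is outer on the associated equivalence relations. We will not need these assumptions.

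\begin{letterthm}\label{thm.A}
Let $(\al,u)$ be a cocycle action of an amenable discrete measured groupoid $\cG$, with unit space $X$, on a measurable field $(B_x)_{x\in X}$ of II$_1$ factors with separable predual.
\begin{enumerate}
\item There is a measurable field of unitaries $w_g\in B_{t(g)}$, $g\in\cG$, such that $u(g,h)=\al_g(w_h^*)\,w_g^*\,w_{gh}$ for almost all composable pairs $(g,h)$.
\item If $\al$ preserves a measurable field of Cartan subalgebras $A_x\subset B_x$, one can take $w_g\in\cN_{B_{t(g)}}(A_{t(g)})$.
\end{enumerate}
\end{letterthm}

\begin{letterthm}\label{thm.B}
Consider the regular von Neumann subalgebras $B\subset R$ with $B'\cap R=\cZ(B)$.
\begin{enumerate}
\item Two of them are conjugate under $\Aut(R)$ precisely when they have the same type and their groupoids $\cG_{B\subset R}$ are isomorphic.
\item Each of them contains a Cartan subalgebra of $R$. Any two Cartan subalgebras of $R$ inside $B$ are conjugate by an automorphism of $R$ that maps $B$ onto $B$.
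\end{enumerate}
\end{letterthm}

The proof in \cite{PSV18} first treats the isotropy groups of $\cG$. For Theorem \ref{thm.A}, it starts from the vanishing theorems for amenable groups in \cite{FSZ89} and \cite{P18}; the latter rests on subfactor theory and on \cite{O85}. It then shows that $1$-cocycles vanish approximately, by free independence in ultrapowers and by the Ornstein--Weiss Rokhlin theorem. Finally, it assembles the fibers with an equivariant selection theorem. Theorem \ref{thm.B} needs in addition the classification in \cite{ST85} and a groupoid version of \cite{BG86}. The type III classification in \cite{Ch23} follows the same scheme. The more recent treatments of group actions in \cite{M10,N26} rely on Rokhlin towers in central sequence algebras.

Our proof treats the whole groupoid at once. To explain it, let $\cG=\Gamma$ be a group and $M=B\rtimes_{\al,u}\Gamma$, with canonical unitaries $\lambda_g$. Say that the elements of $B\lambda_g$ are homogeneous of degree $g$. Let $N=L^\infty(Y)\rtimes\Gamma$ be the untwisted crossed product of a Bernoulli action. By hyperfiniteness of the orbit relation, $N$ is generated by an increasing sequence of finite dimensional algebras with homogeneous matrix units. Since $B$ is a II$_1$ factor, two projections of equal trace in $B$ are joined by a partial isometry of \emph{any prescribed degree}. So we can copy these matrix units into $M$, one stage after the other, keeping their traces and degrees. The result is a degree preserving embedding $N\to M$. It sends the canonical unitaries of $N$ to a representation of $\Gamma$ of the form $g\mapsto w_g\lambda_g$, which says that $u$ is a coboundary.

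Section \ref{sec.vanishing} carries this out for groupoids and proves Theorem \ref{thm.A}. In Section \ref{sec.unique}, we copy in both directions and obtain Theorem \ref{thm.B} for those $B$ that contain a Cartan subalgebra of $R$. In Section \ref{sec.exist}, we show directly that every $B$ does. That section takes the place of \cite{O85} and \cite{ST85}.

Apart from the basic theory of crossed products and Cartan subalgebras \cite{FM77}, the only result that we need for Theorem \ref{thm.A} is the theorem of \cite{CFW81}. For Theorem \ref{thm.B}, we also use a maximal abelian subalgebra provided by \cite{P81} and an inequality for spectral projections from \cite{C76}. These three results are stated where they are used.

Both of our techniques have a history. Matching towers labeled by the values of a cocycle is a standard method of orbit equivalence theory. It gives the uniqueness of cocycles with dense range, see \cite{GS87}, and our castles are close to the compatible decompositions in \cite[Lemma 5.5]{PSV18}. The point here is that one half of that argument needs no hyperfiniteness, no Cartan subalgebra and no freeness on the receiving side, and that this half already untwists the cocycle. Section \ref{sec.exist} follows Popa's proof \cite{P86} that injectivity implies hyperfiniteness: a F{\o}lner projection, local quantization and a maximality argument. Popa extended these methods to inclusions in his classification of amenable subfactors \cite{P94}, which has applications to group actions. What we add is an averaging step that makes the F{\o}lner projection homogeneous.

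\section{Cocycle crossed products and homogeneous elements}\label{sec.prelim}

All von Neumann algebras have separable predual, and null sets are ignored. Fix a discrete measured groupoid $\cG$ with source and target maps $s,t$ and unit space $(X,\mu)$. The probability measure $\mu$ is only assumed to be quasi-invariant. Put $Z=L^\infty(X)$. We denote by $[[\cG]]$ the family of Borel sets $U\subset\cG$ on which $s$ and $t$ are injective. By a \emph{partition of $\cG$}, we mean a countable partition into such sets. These always exist.

A \emph{cocycle action} on a measurable field $(B_x,\tau_x)_{x\in X}$ of tracial von Neumann algebras consists of measurable fields of trace preserving isomorphisms $\al_g:B_{s(g)}\to B_{t(g)}$ and of unitaries $u(g,h)\in B_{t(g)}$ with
$$\al_g\al_h=\Ad u(g,h)\circ\al_{gh}\quad\text{and}\quad \al_g(u(h,k))\,u(g,hk)=u(g,h)\,u(gh,k)\;.$$
Both $\al$ and $u$ are trivial when one of their arguments is a unit. Write $B=\int_X^\oplus B_x\,d\mu(x)$. For $U,V\in[[\cG]]$ and $b\in B$, define $\al_U(b)\in B1_{t(U)}$ and $u(U,V)\in B1_{t(UV)}$ by $\al_U(b)_{t(g)}=\al_g(b_{s(g)})$ and $u(U,V)_{t(g)}=u(g,h)$, where $g\in U$ and $h\in V$.

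The crossed product $M=B\rtimes_{\al,u}\cG$ has a faithful normal conditional expectation $E:M\to B$. It is generated by $B$ and by partial isometries $\lambda_U$ from $1_{s(U)}$ onto $1_{t(U)}$, which satisfy
$$\lambda_Ub=\al_U(b)\lambda_U\;,\qquad\lambda_U\lambda_V=u(U,V)\lambda_{UV}\;,\qquad E(\lambda_U)=1_{U\cap X}\;,$$
and $\lambda_W=1_{t(W)}\lambda_U$ for $W\subset U$. We often drop $(\al,u)$ from the notation. Define $T:M\to Z$ by $T(a)(x)=\tau_x(E(a)_x)$. Then $\vphi=\mu\circ T$ is a faithful normal state whose centralizer contains $B$. We write $\|a\|_\vphi=\vphi(a^*a)^{1/2}$.

We say that the elements of $M_U:=B\lambda_U=\lambda_UB$ are \emph{homogeneous of degree $U$}. An element may have several degrees. We have $M_UM_V\subset M_{UV}$ and $M_U^*=M_{U^{-1}}$. For $a\in M_U$ and $z\in Z$,
\begin{equation}\label{eq.hom}
a^*a,\,aa^*\in B\;,\qquad az=\al_U(z)a\;,\qquad T(aa^*)=\al_U(T(a^*a))\;.
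\end{equation}
Note that the restriction of $\al_U$ to $Z$ only depends on $\cG$. The normal map $P_U(a)=\lambda_UE(\lambda_U^*a)$ satisfies
\begin{equation}\label{eq.PU}
P_U(a)=a\,1_{s(U\cap V)}\quad\text{for all } a\in M_V\;.
\end{equation}
So $P_U$ is a $B$-bimodular projection of $M$ onto $M_U$, and $P_UP_V=P_{U\cap V}$. It extends to an orthogonal projection on $L^2(M,\vphi)$, and $\sum_lP_{U_l}=1$ for every partition $(U_l)$ of $\cG$.

Let $B$ be a regular subalgebra of a II$_1$ factor $M$ with $B'\cap M=\cZ(B)$. By the construction of $\cG=\cG_{B\subset M}$, we have $M=B\rtimes_{\al,u}\cG$ with $Z=\cZ(B)$, and every unitary in $\cN_M(B)$ is homogeneous. We refer to \cite[Section 2]{PSV18} for this standard dictionary.

A partial isometry $v$ \emph{normalizes} an abelian algebra $A$ if $vAv^*\subset A$ and $v^*Av\subset A$. This property is stable under products, adjoints and orthogonal sums, i.e.\ sums with orthogonal initial and orthogonal final projections. We call a maximal abelian subalgebra $A$ of $B$ \emph{adapted} if the homogeneous partial isometries that normalize $A$ are total in $L^2(M,\vphi)$.

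\begin{lemma}\label{lem.pieces}
Let $A\subset B$ be a Cartan subalgebra of $M$ and let $v$ normalize $A$. There is a countable partition of $v^*v$ into projections $a_l\in A$ such that every $va_l$ is homogeneous. In particular, $A$ is adapted.
\end{lemma}

\begin{proof}
Take a partition $(U_l)$ of $\cG$ and put $a_l=v^*P_{U_l}(v)$. Since $P_{U_l}$ is $A$-bimodular, $a_l$ belongs to $A'\cap M=A$ and $P_{U_l}(v)=va_l$. From $P_{U_k}P_{U_l}=\delta_{kl}P_{U_l}$ we get $a_ka_l=\delta_{kl}a_l$. From $\sum_lP_{U_l}=1$ we get $\sum_la_l=v^*v$.
\end{proof}

\begin{lemma}\label{lem.compare}
Assume that the $B_x$ are II$_1$ factors and let $p,q\in B$ be projections.
\begin{enumerate}
\item If $T(p)=f_1+\cdots+f_m$ with $f_i\in Z_+$, then $p=p_1+\cdots+p_m$ for projections $p_i\in B$ with $T(p_i)=f_i$.
\item If $p\leq1_{s(U)}$ and $T(q)=\al_U(T(p))$, there is a $v\in M_U$ with $v^*v=p$ and $vv^*=q$.
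\end{enumerate}
If $A\subset B$ is adapted and $p,q\in A$, we can take $p_i\in A$ and $v$ normalizing $A$.
\end{lemma}

\begin{proof}
1.\ Any maximal abelian subalgebra of $B$ containing $p$ has diffuse fibers over $X$. It can thus be identified with $L^\infty(X\times[0,1])$, with $T$ given by integration over $[0,1]$. Cut $p$ along the graphs of suitable functions $X\to[0,1]$.

2.\ The projections $\al_U(p)$ and $q$ have the same center valued trace in $B$. Take a partial isometry $b\in B$ from $\al_U(p)$ onto $q$ and put $v=b\lambda_U$.

When $A$ is adapted and $p,q\in A$, let $v$ instead be a maximal orthogonal sum of partial isometries in $qM_Up$ that normalize $A$. By \eqref{eq.hom}, the projections $p_0=p-v^*v$ and $q_0=q-vv^*$ still satisfy the hypothesis. If $p_0\neq0$, then $q_0M_Up_0\neq0$ by the previous paragraph. So $q_0P_U(w)p_0\neq0$ for some homogeneous $w$ normalizing $A$. By \eqref{eq.PU}, this element is a partial isometry normalizing $A$, contradicting maximality. Hence $p_0=q_0=0$.
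\end{proof}

\section{\boldmath Graded embeddings and vanishing of $2$-cohomology}\label{sec.vanishing}

A countable nonsingular equivalence relation is \emph{hyperfinite} if it is an increasing union of subequivalence relations with finite classes. We call a Cartan subalgebra hyperfinite if its equivalence relation is. The theorem of \cite{CFW81} says that every amenable countable nonsingular equivalence relation is hyperfinite. As shown there, it follows that the Cartan subalgebras of $R$ are hyperfinite and conjugate under $\Aut(R)$.

A $*$-homomorphism $\theta$ between two crossed products by $\cG$ is called \emph{graded} if
\begin{equation}\label{eq.graded}
\theta|_Z=\mathrm{id}\;,\qquad T\circ\theta=T\;,\qquad P_U\circ\theta=\theta\circ P_U\quad\text{for all } U\in[[\cG]]\;.
\end{equation}
We deduce Theorem \ref{thm.A} from the following result.

\begin{theorem}\label{thm.embed}
Let $N=C\rtimes\cG$ and $M=B\rtimes\cG$ be cocycle crossed products. Assume that $C$ contains a hyperfinite Cartan subalgebra $A_0$ of $N$ and that the $B_x$ are II$_1$ factors. Then there is a graded normal embedding $\theta:N\to M$.

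If $A\subset B$ is adapted, we can choose $\theta$ so that $\theta(v)$ normalizes $A$ whenever $v$ normalizes $A_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Equip $Y_x=[0,1]^{t^{-1}(x)}$ with the product Lebesgue measure. Let $\cG$ act on $Y=\bigsqcup_xY_x$ by $(g\cdot y)(h)=y(g^{-1}h)$. Almost every $y$ is an injective function, so this action is free. The untwisted crossed product $N=L^\infty(Y)\rtimes\cG$ is therefore the von Neumann algebra of the orbit relation, with Cartan subalgebra $A_0=C=L^\infty(Y)$. The bijections $g\mapsto g^{-1}\cdot y$ from $t^{-1}(x)$ onto the orbit of $y\in Y_x$ carry the approximately invariant probability measures witnessing the amenability of $\cG$ (see \cite[Section 3.2]{AR00}) to such measures on the orbits. So the orbit relation is amenable, and hence hyperfinite.

Let $\theta:N\to M=B\rtimes_{\al,u}\cG$ be given by Theorem \ref{thm.embed}, and denote by $\lambda^0_U$ the canonical partial isometries of $N$. Since $\theta$ is graded, $\theta(\lambda_U^0)=w_U\lambda_U$ for a unitary $w_U$ of $B1_{t(U)}$, and $w_W=1_{t(W)}w_U$ when $W\subset U$. Using a partition of $\cG$, we thus find a measurable field $(w_g)$ such that $(w_U)_{t(g)}=w_g$ for every $U$ and almost every $g\in U$. Applying $\theta$ to $\lambda^0_U\lambda^0_V=\lambda^0_{UV}$ gives
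$$w_g\,\al_g(w_h)\,u(g,h)=w_{gh}\;.$$
This proves the first statement.

In the second statement, $A=\int_X^\oplus A_x\,d\mu(x)$ is a Cartan subalgebra of $B$ and is normalized by all $\lambda_U$. The elements $b\lambda_U$ with $b\in\cN_B(A)$ show that $A$ is adapted. We may therefore assume that all $\theta(\lambda_U^0)$ normalize $A$. Then so does $w_U=\theta(\lambda^0_U)\lambda_U^*$.
\end{proof}

To prove Theorem \ref{thm.embed}, we need some notation for homogeneous matrix units.

\begin{definition}
A \emph{castle} in $M=B\rtimes\cG$ is a finite set $\cC$ of nonzero homogeneous partial isometries with pairwise orthogonal ranges, such that $v^*v\in\cC$ for all $v\in\cC$. The projections $v^*v$ are its \emph{bases}, the projections $vv^*$ are its \emph{levels}, and the sum of the levels is its \emph{unit}. A \emph{tower} is a castle with only one base. An \emph{$A$-castle} is a castle whose elements normalize $A$.

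Let $\cP$ be a finite set of orthogonal projections in $B$. A castle is \emph{subordinate} to $\cP$ if each level lies under an element of $\cP$. If moreover its unit is the sum of $\cP$, we call it a castle \emph{on} $\cP$.
\end{definition}

The nonzero products $vw^*$ with $v,w\in\cC$ are the matrix units of a finite dimensional algebra $Q(\cC)$. A castle subordinate to $\cP$ can be \emph{completed} to a castle on $\cP$, by adding the uncovered part of each $p\in\cP$ as a tower with one element.

Let $\cC$ be a castle with unit $1$ and let $\cD$ be a castle on the set of bases of $\cC$. The nonzero products $vw$, with $v\in\cC$ and $w\in\cD$, form a castle $\cC\cD$ with unit $1$, which we call a \emph{refinement} of $\cC$. It contains $\cD$, and $Q(\cC)\subset Q(\cC\cD)$ because
\begin{equation}\label{eq.refine}
v=\sum_{w\in\cD}(vw)\,w^*\quad\text{for all } v\in\cC\;.
\end{equation}

The first lemma expresses hyperfiniteness in this language.

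\begin{lemma}\label{lem.refine}
Let $A\subset B$ be a hyperfinite Cartan subalgebra of $M=B\rtimes\cG$. Let $F$ be a finite subset of the unit ball of $M$ and $\eps>0$. Every $A$-castle $\cC$ with unit $1$ can be refined to an $A$-castle $\cC\cD$ such that all elements of $F$ are at $\|\cdot\|_\vphi$-distance less than $\eps$ from the unit ball of $Q(\cC\cD)$.
\end{lemma}

\begin{proof}
Let $q\in A$ be the sum of the bases of $\cC$. The equivalence relation of $Aq\subset qMq$ is an increasing union of relations $\cS_n$ with finite classes. Let $Aq\subset M_n\subset qMq$ be the corresponding algebras. The algebras $\sum_{v,w\in\cC}vM_nw^*$ increase and generate $M$. By the Kaplansky density theorem, we may assume that $F$ lies in one of them.

Choose a fundamental domain for $\cS_n$ and enumerate each class, starting from its point in the fundamental domain. Implement the enumerating maps by partial isometries normalizing $A$, the first one being a projection. By Lemma \ref{lem.pieces}, we can cut the fundamental domain into countably many pieces $p_k\in A$, so that over each $p_k$ these partial isometries form a tower $\cD_k$ subordinate to the bases of $\cC$. Then
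$$\sum_{v,w\in\cC}vM_nw^*\;\cong\;\bigoplus_k\;Q(\cC\cD_k)\otimes Ap_k\;,$$
where $\cC\cD_k$ is the tower of nonzero products. Up to an error less than $\eps$, we may replace the elements of $F$ by contractions that vanish outside finitely many summands and are matrix valued step functions in the others. Keep these finitely many $\cD_k$, and cut their bases into finitely many pieces on which the step functions are constant. Complete the result to a castle $\cD$ on the bases of $\cC$.
\end{proof}

Now let $N=C\rtimes\cG$ and $M=B\rtimes\cG$, and let $\cC$ be a castle in $N$ with unit $1$. A \emph{copy} of $\cC$ in $M$ is a bijection $v\mapsto\tilde v$ of $\cC$ onto a castle $\tilde\cC$ in $M$ such that for all $v\in\cC$,
$$\text{$v$ and $\tilde v$ have a common degree,}\qquad\widetilde{v^*v}=\tilde v^*\tilde v\;,\qquad T(\tilde v^*\tilde v)=T(v^*v)\;.$$
By \eqref{eq.hom}, also $T(\tilde v\tilde v^*)=T(vv^*)$. So $\tilde\cC$ has unit $1$, and the inverse bijection is a copy as well.

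The elements $vzw^*$, with $v,w\in\cC$ and $z\in Z$, span a $*$-algebra $Q_Z(\cC)$. It is a direct sum of matrix algebras over $Zp$, where $p$ runs through the bases. We have $zp=0$ if and only if $zT(p)=0$, if and only if $z\tilde p=0$. Therefore a copy induces a $*$-isomorphism
$$\theta:Q_Z(\cC)\to Q_Z(\tilde\cC)\;,\qquad\theta(vzw^*)=\tilde vz\tilde w^*\;.$$
This map satisfies \eqref{eq.graded}. Indeed, if $U_v$ is a common degree of $v$ and $\tilde v$, then $z=\sum_vv\,\al_{U_v^{-1}}(z)\,v^*$, and the same holds with $\tilde v$. So $\theta(z)=z$. Next, $T(vzw^*)$ equals $\al_{U_v}(z)T(vv^*)$ if $v=w$ and is zero otherwise, so $\theta$ preserves $T$. Finally, $vzw^*$ and its image have a common degree, so $\theta$ commutes with $P_U$ by \eqref{eq.PU}.

\begin{lemma}\label{lem.copy}
Assume that the $B_x$ are II$_1$ factors. Let $\tilde\cC\subset M$ be a copy of $\cC$ and let $\cC\cD$ be a refinement of $\cC$. Then some refinement $\tilde\cC\tilde\cD$ of $\tilde\cC$ is a copy of $\cC\cD$, in such a way that the induced isomorphism extends $\theta$. If $A\subset B$ is adapted and $\tilde\cC$ is an $A$-castle, we can take $\tilde\cC\tilde\cD$ to be an $A$-castle.
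\end{lemma}

\begin{proof}
Every base $p$ of $\cC$ is a sum of levels $e$ of $\cD$. By Lemma \ref{lem.compare}, we can split $\tilde p$ correspondingly into projections $\hat e\in B$ with $T(\hat e)=T(e)$. If $w\in\cD$ is a base, put $\tilde w=\hat w$. If $w\in\cD$ is any other element, say of degree $U$, then \eqref{eq.hom} and Lemma \ref{lem.compare} give a partial isometry $\tilde w\in M_U$ from $\widehat{w^*w}$ onto $\widehat{ww^*}$. In the adapted case, we take all $\hat e$ in $A$ and all $\tilde w$ normalizing $A$.

The elements $\tilde w$ form a castle $\tilde\cD$ on the bases of $\tilde\cC$, and $vw\mapsto\tilde v\tilde w$ is a copy of $\cC\cD$. The induced isomorphism fixes $Z$ and, by \eqref{eq.refine}, sends $v\in\cC$ to $\tilde v$. So it extends $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.embed}]
Start from $\cC_0=\{1\}$ and apply Lemma \ref{lem.refine} to the initial segments of a strongly dense sequence in the unit ball of $N$. We obtain $A_0$-castles $\cC_n$, each refining the previous one, such that $\bigcup_nQ(\cC_n)$ is strongly dense in $N$. Copy them successively into $M$ by Lemma \ref{lem.copy}. This defines a $*$-homomorphism $\theta$ on $\bigcup_nQ_Z(\cC_n)$ that satisfies \eqref{eq.graded}. Since $\theta$ preserves the faithful normal states $\mu\circ T$, it extends to a normal embedding of $N$. By normality, the extension is graded.

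If $A\subset B$ is adapted, take all copies to be $A$-castles. The expectation onto $A_0$ maps $Q(\cC_n)$ onto the span of its levels. So the levels generate $A_0$, and $\theta(A_0)\subset A$. The matrix units of the $\cC_n$ are total in $L^2(N)$, so their graphs cover the equivalence relation of $A_0\subset N$. Every $v$ normalizing $A_0$ is thus an orthogonal sum of elements $ea$, where $e$ is such a matrix unit and $a\in A_0$ is a partial isometry. It follows that $\theta(v)$ normalizes $A$.
\end{proof}

\section{Uniqueness of regular inclusions with a Cartan subalgebra}\label{sec.unique}

If $B\subset R$ is regular, the central projections in the type decomposition of $B$ commute with $\cN_R(B)$ and are therefore trivial. So $B$ is of type II$_1$, or of type I$_n$ for a single $n$. Note also that $B'\cap R=\cZ(B)$ holds automatically when $B$ contains a Cartan subalgebra of $R$.

\begin{theorem}\label{thm.triples}
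For $i=1,2$, let $A_i\subset B_i\subset R$, where $A_i$ is Cartan in $R$ and $B_i$ is regular in $R$. If $B_1$ and $B_2$ have the same type and isomorphic groupoids, some $\theta\in\Aut(R)$ maps $A_1$ onto $A_2$ and $B_1$ onto $B_2$.
\end{theorem}

\begin{proof}
Assume first that the $B_i$ are of type II$_1$. Identify their groupoids, and view $R$ in two ways as a crossed product $M_i=B_i\rtimes\cG$. The Cartan subalgebras $A_i$ are hyperfinite, and they are adapted by Lemma \ref{lem.pieces}. So Lemmas \ref{lem.refine} and \ref{lem.copy} apply on both sides.

Start with the castle $\{1\}$ in both algebras. At odd steps, refine the $A_1$-castle by Lemma \ref{lem.refine} and copy the refinement to an $A_2$-castle by Lemma \ref{lem.copy}. At even steps, exchange the roles of $M_1$ and $M_2$. We can arrange that the castles generate $M_1$ and $M_2$, respectively. As in the proof of Theorem \ref{thm.embed}, we obtain a graded isomorphism $\theta:M_1\to M_2$. Since the levels generate $A_i$, we have $\theta(A_1)=A_2$. Since $P_X=E$, we have $\theta(B_1)=B_2$.

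Assume next that the $B_i$ are of type I$_n$. Diagonalizing $A_i$, we can write $B_i=\mathbb M_n(\mathbb C)\otimes\cZ(B_i)$, with $A_i$ consisting of the diagonal matrices. Then $R=\mathbb M_n(\mathbb C)\otimes R_i$. The inclusion $\cZ(B_i)\subset R_i$ is the compression of $A_i\subset R$ by $e_{11}\in A_i$. It is thus a Cartan inclusion in a hyperfinite II$_1$ factor, and is unique by \cite{CFW81}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
The type and the groupoid are clearly conjugacy invariants. By Theorem \ref{thm.exist} below, every $B$ under consideration contains a Cartan subalgebra of $R$. All remaining statements follow from Theorem \ref{thm.triples}.
\end{proof}

\section{Existence of a Cartan subalgebra}\label{sec.exist}

\begin{theorem}\label{thm.exist}
Every regular von Neumann subalgebra $B\subset R$ with $B'\cap R=\cZ(B)$ contains a Cartan subalgebra of $R$.
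\end{theorem}

Throughout this section, we write $R=B\rtimes\cG$, with $\vphi$ equal to the trace $\tau$. Distances refer to $\|\cdot\|_2$.

\begin{proof}
Let $\cC$ be a castle with unit $1$ and $F\subset R$ a finite set. Every $a\in F$ equals $\sum_{v,w\in\cC}v(v^*aw)w^*$. By Lemma \ref{lem.global} below, there is a castle $\cD$ on the bases of $\cC$ such that all $v^*aw$ are as close as we wish to $Q(\cD)$. Then $F$ is close to $Q(\cC\cD)$. We thus find castles $\cC_n$, each refining the previous one, such that the algebras $Q_n=Q(\cC_n)$ generate $R$.

Let $A_n\subset B$ be the span of the levels of $\cC_n$, and let $A\subset B$ be generated by the increasing sequence $(A_n)$. If $a\in A'\cap R$, then $E_{Q_n}(a)\in A_n'\cap Q_n=A_n$ for all $n$, so that $a\in A$. The permutation matrices of $Q_n$ are permutation matrices in every $Q_m$, $m\geq n$. So they normalize $A$, and together with $A$ they generate $R$.
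\end{proof}

In the next two lemmas, $\cP$ is a finite set of orthogonal projections in $B$ with sum $q\neq0$, the set $F\subset qRq$ is finite, and $\eps>0$.

\begin{lemma}\label{lem.global}
There is a castle $\cD$ on $\cP$ such that $\dist(a,Q(\cD))<2\eps$ for all $a\in F$.
\end{lemma}

This follows by the usual maximality argument from its local version.

\begin{lemma}\label{lem.local}
There is a tower $\cT$ subordinate to $\cP$, with unit $q_0\neq0$, such that $\dist(aq_0,Q(\cT))\leq\eps\|q_0\|_2$ for all $a\in F$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.global}]
We may assume that $F=F^*$. Consider families of towers that are subordinate to $\cP$ and have orthogonal units. Given such a family, let $q-r$ be the sum of the units and let $Q$ be the linear span of all its matrix units. The condition
\begin{equation}\label{eq.max}
\dist(a-rar,Q)^2\leq2\eps^2\,\tau(q-r)\quad\text{for all } a\in F
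\end{equation}
holds for the empty family and passes to increasing unions. Take a maximal family satisfying \eqref{eq.max}.

Suppose that $r\neq0$. Since $r\in B$ commutes with $\cP$, Lemma \ref{lem.local} applies to $r\cP$ and $rFr$. It gives a tower $\cT$ with unit $q_0\leq r$. Put $r_1=r-q_0$. For $a\in F$ and $y=rar$, we have
$$y-r_1yr_1=yq_0+q_0yr_1\quad\text{and}\quad\|q_0yr_1\|_2=\|r_1y^*q_0\|_2\leq\dist(y^*q_0,Q(\cT))\;.$$
As $Rq_0\perp Rr_1$, we get $\dist(y-r_1yr_1,Q(\cT))^2\leq2\eps^2\tau(q_0)$. Both $y-r_1yr_1$ and $Q(\cT)$ lie in $rRr$, which is orthogonal to $a-rar$ and to $Q$. So \eqref{eq.max} still holds after adding $\cT$ to the family, a contradiction.

Thus $r=0$ and $\dist(a,Q)\leq\sqrt2\,\eps$. Keep a large enough finite subfamily and complete it to a castle on $\cP$.
\end{proof}

For Lemma \ref{lem.local}, we use two known results.
\begin{itemize}
\item (Popa, \cite{P81}.) If $B$ is a von Neumann subalgebra of a II$_1$ factor $M$ with separable predual and $B'\cap M\subset B$, then $B$ contains a maximal abelian subalgebra of $M$.
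\item (Connes, \cite[Section 1.2]{C76}, combined with the Powers--St{\o}rmer inequality.) Let $h,k$ be positive elements of a semifinite von Neumann algebra with $\Tr(h),\Tr(k)\leq1$. Then
\begin{equation}\label{eq.connes}
\int_0^\infty\|1_{(\rho,\infty)}(h)-1_{(\rho,\infty)}(k)\|_{2,\Tr}^2\;d\rho\;\leq\;2\,\|h-k\|_{1,\Tr}^{1/2}\;.
\end{equation}
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem.local}]
Since $\eps$ is arbitrary, we may assume by linearity that $F$ consists of unitaries of $qRq$, and it suffices to get the estimate with $2\eps$. Choose $D\subset B$ maximal abelian in $R$, so that $Z\subset D$. Let $\cM=\langle R,e_D\rangle$ be the commutant of the right action of $D$ on $L^2(R)$, with its trace $\Tr(ae_Db)=\tau(ab)$. The projections $P_U$ belong to $\cM$ and commute with $B$.

\smallskip\noindent
{\bf Step 1: a homogeneous F{\o}lner projection.} Fix a partition $(U_l)$ of $\cG$. Define the $\Tr$-preserving, $B$-bimodular conditional expectation
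$$\cE(S)=\sum_lP_{U_l}SP_{U_l}\;,\qquad S\in\cM\;.$$
For $W\subset U$, the projection $P_W$ is the product of $P_U$ and right multiplication by $1_{s(W)}$, and the latter is central in $\cM$. So $\cE$ does not change when we refine the partition, and is therefore independent of the partition. If $v\in\cN_R(B)$ has degree $V$, then $vP_Uv^*=P_{VU}$. Hence $\cE$ commutes with $\Ad v$. For $a=bv$ with $b\in B$, we have $[a,S]v^*=b\,vSv^*-Sb$. So $[a,\cE(S)]v^*=\cE([a,S]v^*)$ and
\begin{equation}\label{eq.contract}
\|[a,\cE(S)]\|_{1,\Tr}\leq\|[a,S]\|_{1,\Tr}\quad\text{for all } a\in B\,\cN_R(B)\;.
\end{equation}
Also, $\cE(a)=E(a)$ for $a\in R$, because $VU\cap U=\emptyset$ whenever $V\cap X=\emptyset$.

Let $L_m$ be increasing matrix algebras with unit $q$ that generate $qRq$. Using the Haar probability measure, put
$$h_m=\int_{\cU(L_m)}we_Dw^*\,dw\quad\text{and}\quad k_m=\cE(h_m)\;.$$
These are positive elements of $q\cM q$, and $\Tr(h_ma)=\tau(qa)=\Tr(k_ma)$ for all $a\in R$. By the Cauchy--Schwarz inequality, both $\|[a,h_m]\|_{1,\Tr}$ and $\|[a,k_m]\|_{1,\Tr}$ are at most $2\|a\|_2$. Since $h_m$ commutes with $L_m$, we get $\|[a,h_m]\|_{1,\Tr}\to0$ for all $a\in qRq$. The elements $qvq$ with $v\in\cN_R(B)$ lie in $B\,\cN_R(B)$ and span a $\|\cdot\|_2$-dense subspace of $qRq$. So \eqref{eq.contract} gives
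$$\|[a,k_m]\|_{1,\Tr}\to0\quad\text{for all } a\in qRq\;.$$
In particular, $\|k_m-\sum_{p\in\cP}pk_mp\|_{1,\Tr}\to0$. Replacing $k_m$ by this sum, we may assume that $k_m$ commutes with $\cP$, as well as with all $P_{U_l}$.

We have $\int_0^\infty\Tr(1_{(\rho,\infty)}(k_m))\,d\rho=\Tr(k_m)=\tau(q)$. Apply \eqref{eq.connes} to $k_m$ and $ak_ma^*$. For $m$ large and a suitable $\rho>0$, the projection $f=1_{(\rho,\infty)}(k_m)$ satisfies
\begin{equation}\label{eq.folner}
\sum_{a\in F}\|(1-f)af\|_{2,\Tr}^2\leq\sum_{a\in F}\|afa^*-f\|_{2,\Tr}^2<\eps^2\,\Tr(f)<\infty\;.
\end{equation}
By construction, $f$ is the sum of the projections $fpP_{U_l}$, over all $p\in\cP$ and all $l$.

\smallskip\noindent
{\bf Step 2: a homogeneous basis.} Write $D=L^\infty(\Omega)$ and disintegrate the right $D$-module $L^2(R)$ into Hilbert spaces $H_\om$. Their inner products are given by $E_D(\xi^*\eta)(\om)$. The algebra $\cM$ consists of the decomposable operators, and $\Tr$ is the integral of the usual traces. By \eqref{eq.folner}, on a set of positive measure,
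$$\sum_{a\in F}\|(1-f_\om)a_\om f_\om\|_{\mathrm{HS}}^2<\eps^2\operatorname{rank}f_\om<\infty\;.$$
Shrink this set so that the ranks of all $(fpP_{U_l})_\om$ are constant, with sum $n\geq1$. Choosing measurable orthonormal bases for their ranges, we get an orthonormal basis $\xi_1(\om),\ldots,\xi_n(\om)$ of $f_\om H_\om$. Since the inequality is strict, there are constants $c^a_{ij}\in\mathbb Q+\mathrm i\mathbb Q$ such that, on a smaller set of positive measure,
$$\sum_j\Big\|a_\om\xi_j(\om)-\sum_ic^a_{ij}\xi_i(\om)\Big\|^2<\eps^2n\quad\text{for all } a\in F\;.$$
Let $d\in D$ be the indicator function of this set, and let the $\xi_i$ vanish outside it. Then $\xi_i\in p_iP_{V_i}L^2(R)d$ for certain $p_i\in\cP$ and $V_i\in[[\cG]]$. We have $E_D(\xi_i^*\xi_j)=\delta_{ij}d$, and for every projection $e\in Dd$,
\begin{equation}\label{eq.basis}
\|\xi_ie\|_2=\|e\|_2\quad\text{and}\quad\sum_j\Big\|a\xi_je-\sum_ic^a_{ij}\xi_ie\Big\|_2^2\leq\eps^2n\,\tau(e)\quad\text{for all } a\in F\;.
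\end{equation}

\smallskip\noindent
{\bf Step 3: localization.} As $D$ is maximal abelian, $\sum_{e\in\pi}eye\to E_D(y)$ in $\|\cdot\|_2$ for all $y\in dRd$, when $\pi$ runs through the finite partitions of $d$ in $D$. These maps are $\|\cdot\|_1$-contractive, so the convergence holds in $\|\cdot\|_1$ for all $y\in L^1(dRd)$. Taking $y=\xi_i^*\xi_j$, we get
$$\sum_{e\in\pi}\sum_{i,j}\|e\xi_i^*\xi_je-\delta_{ij}e\|_1\to0\;,\quad\text{while}\quad\sum_{e\in\pi}\tau(e)=\tau(d)\;.$$
For every $\kappa>0$, we can therefore choose a nonzero projection $e\in Dd$ with
\begin{equation}\label{eq.quant}
\|e\xi_i^*\xi_je-\delta_{ij}e\|_1\leq\kappa\,\tau(e)\quad\text{for all } i,j\;.
\end{equation}
We now let $\kappa\to0$, keeping $n$, $\xi_i$ and $c^a_{ij}$ fixed. We write $\eta\approx\zeta$ if $\|\eta-\zeta\|_2=o(\|e\|_2)$.

\smallskip\noindent
{\bf Step 4: orthogonalization.} Suppose that $\eta\in p_iP_{V_i}L^2(R)e$ and $\eta\approx\xi_ie$, and let $\eta=w|\eta|$ be the polar decomposition. We claim that $w\in p_iR_{V_i}e$ and $w\approx\xi_ie$. The first statement holds because $\eta\in\lambda_{V_i}L^2(B)$. The second follows from
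$$\|w-\eta\|_2^2\leq\|e-|\eta|\,\|_2^2\leq\|e-\eta^*\eta\|_1=o(\tau(e))\;,$$
where the last estimate uses \eqref{eq.quant} and the Cauchy--Schwarz inequality.

Let $y_i$ be the polar part of $\xi_ie$. By the claim, $y_i\approx\xi_ie$. For $j\neq i$, \eqref{eq.quant} then gives $\|y_j^*y_i\|_2^2\leq\|y_j^*y_i\|_1=o(\tau(e))$. Define $w_1,\ldots,w_n$ recursively, by letting $w_i$ be the polar part of
$$\eta_i=\Big(1-\sum_{j<i}w_jw_j^*\Big)\,y_i\;.$$
The $w_i$ have orthogonal ranges. By induction, $w_i\in p_iR_{V_i}e$ and $w_i\approx\xi_ie$. Indeed, for $j<i$, the projection $w_jw_j^*\leq p_j$ belongs to $B$ and commutes with $p_i$, while $w_j^*y_i\approx y_j^*y_i\approx0$. So the claim applies to $\eta_i$.

Since $\tau(e-w_i^*w_i)=\|\xi_ie\|_2^2-\|w_i\|_2^2=o(\tau(e))$, the projection $e_0=\bigwedge_iw_i^*w_i\in B$ satisfies $e_0\approx e$. The elements $v_i=w_ie_0$ are homogeneous and
$$v_i^*v_j=\delta_{ij}e_0\;,\qquad v_iv_i^*\leq p_i\;,\qquad v_i\approx\xi_ie\;.$$
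For $\kappa$ small, $\cT=\{v_iv_1^*\mid1\leq i\leq n\}$ is thus a tower subordinate to $\cP$. Its matrix units are the $v_iv_j^*$, and its unit $q_0=\sum_jv_jv_j^*$ has trace $(n+o(1))\tau(e)$. By \eqref{eq.basis}, for all $a\in F$,
$$\Big\|aq_0-\sum_{i,j}c^a_{ij}v_iv_j^*\Big\|_2^2=\sum_j\Big\|av_j-\sum_ic^a_{ij}v_i\Big\|_2^2\leq(\eps^2n+o(1))\,\tau(e)\;.$$
For $\kappa$ small enough, this is at most $4\eps^2\tau(q_0)$.
\end{proof}

\end{document}
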